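\documentclass[12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{Odoni's conjecture for infinite algebraic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odoni conjectured that over each Hilbertian field of characteristic zero, and for each $d\geq 2$, some monic polynomial of degree $d$ has all its arboreal Galois groups equal to the full wreath powers of $S_d$. This is true for number fields and false in general. For every $d\neq 3$, we prove it over each Galois extension of a number field whose Galois group does not surject onto the automorphism group of the infinite binary tree, over each finite extension of even degree of an arbitrary Galois extension of a number field, and over all intermediate fields of solvable extensions and of torsion fields of abelian varieties. In the same degrees, we show that over a number field one polynomial can serve for a non-thin set of base points.
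\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a field of characteristic zero, let $f\in E[x]$ have degree $d\geq 2$, and let $a\in E$. Write $f^n$ for the $n$-th iterate of $f$, and $f^{-n}(a)$ for the set of roots of $f^n(x)-a$. When $f^n(x)-a$ is separable, the sets $f^{-i}(a)$ with $0\leq i\leq n$ are the levels of a rooted $d$-ary tree $T_{d,n}$, in which the parent of $\beta$ is $f(\beta)$. The Galois action on this tree embeds $\Gal(E(f^{-n}(a))/E)$ in $\Aut(T_{d,n})$, which is the $n$-fold wreath power $[S_d]^n$. We call the pair $(f,a)$ \emph{full over $E$} if
\[ \Gal\Big(E\big(f^{-n}(a)\big)/E\Big)\cong [S_d]^n \quad\text{for all } n\geq 0. \]
Having computed these groups for the generic polynomial, Odoni made the following prediction.

\begin{conjecture}[{Odoni \cite[Conjecture 7.5]{Odoni}}]\label{conj}
If $E$ is a Hilbertian field of characteristic zero and $d\geq 2$, then $(f,0)$ is full over $E$ for some monic $f\in E[x]$ of degree $d$.
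\end{conjecture}

Any base point $a\in E$ may be used in place of $0$, since we can pass to $f(x+a)-a$.

Over $\QQ$, Looper \cite{Looper} proved the conjecture in prime degrees, and Kadets \cite{Kadets} in even degrees $d\geq 20$. Benedetto and Juul \cite{BJ} proved it over a number field $K$ unless $d$ is odd and both $d$ and $d-2$ are squares in $K$. Specter \cite{Specter} proved it over all number fields, and indeed over all algebraic extensions of $\QQ$ ramified at only finitely many primes. In the other direction, Dittmann and Kadets \cite{DK} found Hilbertian algebraic extensions of $\QQ$ over which it fails in every degree, and Gotshall \cite{Gotshall} showed that such fields can be taken Galois over $\QQ$.

It remains to decide which infinite extensions satisfy the conjecture. Our main theorem gives conditions that involve only the Galois group and allow arbitrary ramification. Write $[S_2]^\infty=\varprojlim\,[S_2]^n$. Quotients of profinite groups are always continuous. We call a pro-$2$ group \emph{solvable-by-finitely generated} if it has a closed solvable normal subgroup with topologically finitely generated quotient; here and below, solvable means of finite derived length.

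\begin{theorem}\label{thm:main}
Let $d\geq 2$ with $d\neq 3$. Let $\Omega$ be a Galois extension, finite or infinite, of a number field $F$, and let $E$ be a field satisfying one of the following conditions:
\begin{enumerate}
\item $E=\Omega$, and $\Gal(\Omega/F)$ has no quotient isomorphic to $[S_2]^\infty$;
\item $E$ is a finite extension of $\Omega$ of even degree;
\item $F\subseteq E\subseteq\Omega$, and the Sylow $2$-subgroups of $\Gal(\Omega/F)$ are solvable-by-finitely generated;
\item $F\subseteq E\subseteq\Omega$, and $\Omega$ contains only finitely many quadratic extensions of $F$.
\end{enumerate}
Then there is a monic $f\in\ZZ[x]$ of degree $d$ such that $(f,a)$ is full over $E$ for infinitely many $a\in E$, at least one of which is an algebraic integer. The same conclusion holds for every finite extension of $E$.
\end{theorem}

Case~(4) includes Specter's fields. By case~(1), a Galois extension of $\QQ$ over which Conjecture~\ref{conj} fails in some degree $d\neq 3$ must itself contain an $[S_2]^\infty$-extension of $\QQ$. Gotshall's examples show that the hypothesis in case~(1) cannot be replaced by Hilbertianity.

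\begin{corollary}\label{cor}
Let $d\geq 2$ with $d\neq 3$, let $F$ be a number field, and let $m\geq 1$. The conclusion of Theorem~\ref{thm:main} holds for every field between $F$ and any one of the following:
\begin{enumerate}
\item a solvable extension of $F$, such as its maximal abelian extension;
\item the compositum of all extensions of $F$ of degree at most $m$;
\item the field cut out by a family of continuous representations $\Gal(\bar F/F)\to\GL_m(\QQ_\ell)$, one for each prime $\ell$, such as the torsion field of an abelian variety over $F$.
\end{enumerate}
It also holds for $\QQ^{\mathrm{tr}}(\sqrt{-1})$, where $\QQ^{\mathrm{tr}}$ is the field of all totally real numbers.
\end{corollary}

These fields are Hilbertian, by theorems of Kuyk and Weissauer (see \cite{FJ}) and of Bary-Soroker, Fehm and Wiese \cite{BFW}.

We also obtain a stronger statement over number fields. In \cite{BJ,Looper,Specter} the base point is preperiodic, so those constructions give only finitely many base points in $K$ for any one polynomial. Infinitely many base points attaining the generic Galois group are found in \cite{BGJT} for certain postcritically finite maps, but such maps never give full pairs.

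\begin{theorem}\label{thm:thin}
Let $d\geq 2$ with $d\neq 3$, and let $K$ be a number field. For every $b$ in some infinite arithmetic progression of positive integers, the polynomial $f(x)=x(x+b)^{d-1}$ has the property that the set
\[ \{a\in K : (f,a)\text{ is full over }K\} \]
is not thin in the sense of Serre. In particular, it is infinite.
\end{theorem}

Our polynomials are conjugates of the trinomials of \cite{Looper}, and as in \cite{BJ,Specter} we use an Eisenstein prime and a second ramified prime. However, we do not take the base point to be preperiodic, so we cannot exhibit a newly ramified prime at each level. We show instead that the norms to $\QQ$ of the discriminants are independent modulo squares. To do so, we use quadratic reciprocity to find characters that detect the \emph{smallest} index in a relation. This idea is due to Stoll \cite{Stoll,Stoll2}, for $x^2+c$ over $\QQ$ with base point $0$. In odd degree there are further relations to exclude, and for these we use the fact that no point has three preimages in a single forward orbit modulo a prime.

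We have not been able to treat $d=3$, where both that last argument and the proof of Lemma~\ref{lem:ell} break down. We also leave open the analogue of Theorem~\ref{thm:main}(2) for extensions of odd degree greater than one, and the question whether the set in Theorem~\ref{thm:thin} has positive density.

Section~\ref{sec:prelim} collects facts about discriminants and wreath products. Section~\ref{sec:criterion} gives a criterion for a pair to be full. We prove a refinement of Theorem~\ref{thm:thin} in Section~\ref{sec:nf}, and we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor} in Section~\ref{sec:inf}.

\section{Discriminants and wreath products}\label{sec:prelim}

From now on,
\[ f(x)=x(x+b)^{d-1},\qquad c_0=-b/d,\qquad c_n=f^n(c_0). \]
Since $f'(x)=d(x+b)^{d-2}(x-c_0)$, the only possible critical point besides $c_0$ is $-b$, which maps to the fixed point $0$. Let $\Delta_n(\gamma)$ be the discriminant of $f^n(x)-\gamma$, and put
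\[ D_n(\gamma)=\gamma^{d-2}(c_n-\gamma). \]
The discriminant formula of \cite[Proposition 3.2]{AHM} becomes
\begin{equation}\label{eq:disc}
\Delta_n(\gamma)=\pm d^{d^n}\Delta_{n-1}(\gamma)^d\,D_n(\gamma),\qquad \Delta_0(\gamma)=1.
\end{equation}
Thus, up to squares, signs and powers of $d$, a product of distinct $\Delta_i(\gamma)$ is a product of distinct $D_i(\gamma)$ with the same largest index. Since $f^i$ is monic, we also have, counting roots with multiplicity,
\begin{equation}\label{eq:norm}
\prod_{\beta\in f^{-i}(\gamma)}(c_n-\beta)=c_{n+i}-\gamma,\qquad
\prod_{\beta\in f^{-i}(\gamma)}D_n(\beta)=\pm D_{n+i}(\gamma).
\end{equation}

\begin{lemma}\label{lem:red}
Let $K$ be a number field, and let $\fp\nmid 2d(d-1)$ be a prime of $K$ at which $a,b\in K$ are units. Let $\alpha\in f^{-n}(a)$, and let $\fP$ be a prime of $K(\alpha)$ above $\fp$. Then the reduction of $f(x)-\alpha$ modulo $\fP$ has at least $d-2$ simple roots in an algebraic closure of the residue field. If $d\geq 5$, one of them is not the reduction of any $c_i$.
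\end{lemma}

\begin{proof}
The element $\alpha$ is integral at $\fP$, and it is a unit because $f^n(0)=0$ and $a$ is a unit. So $-b$ is not a root of the reduction. The only other zero of $f'$ modulo $\fP$ is the simple zero $c_0$, which proves the first claim.

The distinct reductions of the $c_i$ are $\bar c_0,\ldots,\bar c_r$ for some $r$, and $f$ is injective on $\{\bar c_0,\ldots,\bar c_{r-1}\}$. Hence at most two of the $\bar c_i$ map to $\bar\alpha$. If $d\geq 5$, there are at least three simple roots.
\end{proof}

Write $W_n=\Aut(T_{d,n})$, and let $X$ be the set of leaves of $T_{d,n}$. For a vertex $\beta$, let $X_\beta\subseteq X$ be the set of leaves of the subtree rooted at $\beta$. The stabilizer of $\beta$ permutes the $i$-th level of this subtree, and we call the sign of this action the $i$-th \emph{level sign at $\beta$}. In a preimage tree, it corresponds to $\Delta_i(\beta)$ under Kummer theory. A \emph{character} will always take values in $\{\pm1\}$.

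\begin{lemma}\label{lem:group}
Let $d\geq 2$.
\begin{enumerate}
\item The level signs at the root identify $W_n^{\mathrm{ab}}$ with $\{\pm1\}^n$.
\item Let $d\geq3$, and let $\beta$ be a vertex with parent $\alpha$. Every character of the stabilizer of $\beta$ is a product of level signs at $\beta$ and the restriction of a character of the stabilizer of $\alpha$.
\item Let $R$ be a $W_n$-stable family of subsets of $X$, closed under symmetric difference, that contains a nonempty set but does not contain $X$. Then $d$ is odd, and $X_\alpha\setminus X_\beta\in R$ for some vertex $\beta$ with parent $\alpha$.
\item A normal subgroup $U$ of $W_n$ that induces $S_d$ on the first level contains the commutator subgroup of $W_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $(G\wr S_r)^{\mathrm{ab}}\cong G^{\mathrm{ab}}\times S_r^{\mathrm{ab}}$, so $W_n^{\mathrm{ab}}$ has order $2^n$. The level signs are independent, since for each $i$ some automorphism is trivial on level $i-1$ and is a transposition on level $i$.

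(2) Let $m$ be the height of the subtree at $\beta$, and let $B$ be the subgroup fixing the subtree at $\alpha$ pointwise. The stabilizer of $\alpha$ is $W_{m+1}\times B$, and that of $\beta$ is $W_m\times(W_m\wr S_{d-1})\times B$. Characters of the first factor are products of level signs at $\beta$, and characters of $B$ extend to the stabilizer of $\alpha$. As in (1), the characters of the middle factor are generated by its signs on the levels of the forest rooted at the siblings of $\beta$. Each of those is a level sign at $\alpha$ times a (possibly trivial) level sign at $\beta$.

(3) Take a nonempty $Y\in R$, and let $k$ be minimal such that $Y$ is a union of sets $X_\beta$ with $\beta$ at level $k$. Then $k\geq 1$, and there are siblings $\beta,\beta'$ at level $k$ with $X_\beta\subseteq Y$ and $X_{\beta'}\cap Y=\emptyset$. If $g$ exchanges their subtrees and fixes everything else, then the symmetric difference of $Y$ and $gY$ is $X_\beta\cup X_{\beta'}$. So $R$ contains this set, and hence the corresponding set for every pair of siblings at level $k$. If $d$ were even, $X$ would be a disjoint union of such sets. Therefore $d$ is odd, and $X_\alpha\setminus X_\beta$ is a disjoint union of such sets.

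(4) Write $W_n=(B_1\times\cdots\times B_d)\rtimes S_d$ with $B_i\cong W_{n-1}$. The $B_i$ are conjugate under $U$, so they all have the same image in $W_n/U$. This image is abelian because $B_1$ commutes with $B_2$, and it is all of $W_n/U$ because $U$ surjects onto $S_d$.
\end{proof}

\section{Sufficient conditions for a pair to be full}\label{sec:criterion}

An \emph{index set} will mean a nonempty finite set of positive integers. The following criterion is modelled on \cite[Theorem 3.1]{BJ}. The difference is that condition~(3) does not ask for primitive prime divisors.

\begin{theorem}\label{thm:crit}
Let $d\geq 2$ with $d\neq 3$, let $K$ be a number field, and let $a,b\in K^\times$. Suppose that
\begin{enumerate}
\item some prime $\fp_1$ of $K$ has $v_{\fp_1}(b)\geq 1$ and $v_{\fp_1}(a)=1$;
\item some prime $\fp_2$ of $K$ has $v_{\fp_2}(b)=0$ and $v_{\fp_2}(a)=1$;
\item for each index set $I$, there is a prime $\fp\nmid 2d(d-1)$ of $K$ at which $a$ and $b$ are units and $\prod_{n\in I}(c_n-a)$ has odd valuation.
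\end{enumerate}
Then $(f,a)$ is full over $K$.
\end{theorem}

We first prove two propositions, both under the hypotheses of Theorem~\ref{thm:crit}. Write $K_n=K(f^{-n}(a))$.

\begin{proposition}\label{prop:Sd}
For each $n\geq 1$, the polynomial $f^n(x)-a$ is irreducible over $K$, and $\Gal(K(f^{-1}(\alpha))/K(\alpha))\cong S_d$ for every $\alpha\in f^{-(n-1)}(a)$.
\end{proposition}

\begin{proof}
The polynomial $f^n(x)-a$ is Eisenstein at $\fp_1$. So it is irreducible, and the Galois group $G$ of $f(x)-\alpha$ over $K(\alpha)$ is transitive.

Modulo $\fp_2$, the point $0$ is a simple root of $f^{n-1}(x)-a$. It lifts to a root $\alpha_0\in K_{\fp_2}$, which has valuation $1$ because $f$ preserves positive valuations. By irreducibility, $\alpha\mapsto\alpha_0$ defines an embedding of $K(\alpha)$ in $K_{\fp_2}$. The Newton polygon of
\[ f(x-b)-\alpha_0=x^d-bx^{d-1}-\alpha_0 \]
shows that its irreducible factors over $K_{\fp_2}$ have degrees $1$ and $d-1$. Hence $G$ is doubly transitive.

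Let $\fp$ be the prime given by condition~(3) for $I=\{n\}$. By \eqref{eq:norm}, the norm of $c_1-\alpha$ to $K$ is $c_n-a$, so $c_1-\alpha$ has odd valuation at some prime $\fP$ of $K(\alpha)$ above $\fp$. The same is then true of $\Delta_1(\alpha)$, so an inertia group at $\fP$ contains an odd permutation. By Lemma~\ref{lem:red}, this permutation fixes at least $d-2$ roots, and so it is a transposition. Therefore $G=S_d$.
\end{proof}

\begin{proposition}\label{prop:indep}
Let $n\geq 1$, and suppose that $\Gal(K_{n-1}/K)=W_{n-1}$. Then the elements $\Delta_1(\gamma)$, for $\gamma\in f^{-(n-1)}(a)$, are multiplicatively independent modulo squares in $K_{n-1}$.
\end{proposition}

\begin{proof}
Let $X=f^{-(n-1)}(a)$, and let $R$ be the family of sets $Y\subseteq X$ for which $\prod_{\gamma\in Y}\Delta_1(\gamma)$ is a square in $K_{n-1}$. It is Galois stable and closed under symmetric difference. Suppose that it contains a nonempty set. For a vertex $\beta$ at level $k\leq n-1$, equations \eqref{eq:disc} and \eqref{eq:norm} show that
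\[ \Theta_\beta:=\prod_{\gamma\in X_\beta}\Delta_1(\gamma) \]
equals $D_{n-k}(\beta)$ up to sign and a power of $d$.

\textbf{Step 1}. We claim that $X\notin R$. Otherwise $\Theta_a\in K$ is a square in $K_{n-1}$. By Lemma~\ref{lem:group}(1), it is then a square in $K$ times a product of some $\Delta_i(a)$ with $i<n$. Hence, for some index set $I$ containing $n$, the product $\prod_{i\in I}D_i(a)$ is a square in $K$ up to sign and a power of $d$. This contradicts condition~(3).

\textbf{Step 2}. By Lemma~\ref{lem:group}(3), $d$ is odd, so that $d\geq 5$. Moreover, there is a vertex $\beta$, at some level $k\geq 1$ and with parent $\alpha$, such that $\Theta_\alpha\Theta_\beta\in K(\beta)$ is a square in $K_{n-1}$. By Lemma~\ref{lem:group}(2), this element agrees modulo squares in $K(\beta)$ with an element of $K(\alpha)^\times$ times a product of some $\Delta_i(\beta)$ with $i<n-k$. Also, $\beta=\alpha/(\beta+b)^{d-1}$ is $\alpha$ times a square. So there are $\rho\in K(\alpha)^\times$ and an index set $I$ containing $n-k$ such that
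\[ \rho P(\beta)\in K(\beta)^{\times2},\qquad\text{where } P(x)=\prod_{i\in I}(c_i-x). \]
The norm of $P(\beta)$ to $K(\alpha)$ is $Q=\prod_{i\in I}(c_{i+1}-\alpha)$. Thus $\rho^dQ$ is a square in $K(\alpha)$. Since $d$ is odd, it follows that
\begin{equation}\label{eq:PQ}
Q\,P(\beta)\in K(\beta)^{\times 2}.
\end{equation}

\textbf{Step 3}. The norm of $Q$ to $K$ is $\prod_{i\in I}(c_{i+k}-a)$. So $Q$ has odd valuation at some prime $\fP$ of $K(\alpha)$ lying above the prime that condition~(3) gives for $I+k$. By Lemma~\ref{lem:red} and Hensel's Lemma, $f(x)-\alpha$ has a root $\beta_0$ in an unramified extension $L$ of $K(\alpha)_{\fP}$ such that $P(\beta_0)$ is a unit. As $f(x)-\alpha$ is irreducible over $K(\alpha)$, we may embed $K(\beta)$ in $L$ by $\beta\mapsto\beta_0$. Then $QP(\beta)$ has odd valuation in $L$, contradicting \eqref{eq:PQ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
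Assume inductively that $\Gal(K_{n-1}/K)=W_{n-1}$. For $\gamma\in f^{-(n-1)}(a)$, let $L_\gamma=K_{n-1}(f^{-1}(\gamma))$. Since $K_{n-1}/K(\gamma)$ is Galois, Proposition~\ref{prop:Sd} shows that $\Gal(L_\gamma/K_{n-1})$ is a normal subgroup of $S_d$. It contains an odd permutation by Proposition~\ref{prop:indep}. Every proper normal subgroup of $S_d$ lies in $A_d$, so $\Gal(L_\gamma/K_{n-1})=S_d$.

We now adjoin the fields $L_\gamma$ one at a time. Suppose that the compositum $L$ of $L_{\gamma_1},\ldots,L_{\gamma_r}$ has group $(S_d)^r$ over $K_{n-1}$, and let $\gamma$ be another vertex at level $n-1$. If $L\cap L_\gamma\neq K_{n-1}$, then $L$ contains $\sqrt{\Delta_1(\gamma)}$, by the same fact about normal subgroups. But each quadratic extension of $K_{n-1}$ in $L$ is generated by the square root of a product of the $\Delta_1(\gamma_i)$, so this contradicts Proposition~\ref{prop:indep}. Hence $[K_n:K_{n-1}]=(d!)^{d^{n-1}}$, and $\Gal(K_n/K)=W_n$.
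\end{proof}

\section{Proof of Theorem~\ref{thm:thin}}\label{sec:nf}

Part~(1) of the next result is Theorem~\ref{thm:thin}. Part~(2) is what we need for infinite extensions. In this section $N$ denotes the norm from $K$ to $\QQ$.

\begin{theorem}\label{thm:nf}
Let $d\geq 2$ with $d\neq 3$, let $K$ be a number field, and let $\Sigma_0$ be a finite set of rational primes. The following hold for every $b$ in some infinite arithmetic progression of positive integers.
\begin{enumerate}
\item The set of $a\in K$ for which $(f,a)$ is full over $K$ is not thin.
\item There are infinitely many $a\in K$, at least one of them in $\cO_K$, such that $(f,a)$ is full over $K$ and
\begin{enumerate}
\item for each index set $I$, the number $N\big(\prod_{n\in I}\Delta_n(a)\big)$ has odd valuation at some prime outside $\Sigma_0$;
\item for some $p\notin\Sigma_0$ that splits completely in $K$, the element $\Delta_1(a)$ has odd valuation at exactly one prime above $p$.
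\end{enumerate}
\end{enumerate}
\end{theorem}

Normalize the critical orbit by setting $z_n=-c_n/b$ and $M_n=1-z_n$. For $n\geq1$ these are nonconstant polynomials in $b$ with coefficients in $\ZZ[1/d]$, and
\begin{equation}\label{eq:z}
z_1=Cb^{d-1},\qquad z_{n+1}=b^{d-1}z_nM_n^{d-1},\qquad\text{where } C=\frac{(d-1)^{d-1}}{d^d}.
\end{equation}
The proof of Theorem~\ref{thm:nf} requires a prime that splits completely in $K$ and modulo which $M_n$ is eventually a nonresidue. We find it by a $2$-adic computation.

\begin{lemma}\label{lem:ell}
Let $d\geq2$ with $d\neq 3$, and let $K$ be a number field. There are an integer $j\geq 1$ and infinitely many primes $\ell$, split completely in $K$, with the following property. For all integers $b$ in some residue class modulo $\ell$, the numbers $b$, $z_n$ and $M_n$ are $\ell$-adic units for all $n\geq 1$, and $M_n$ is a quadratic nonresidue modulo $\ell$ for all $n\geq j$.
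\end{lemma}

\begin{proof}
Let $F$ be the Galois closure of $K/\QQ$, and let $F_v$ be a completion of $F$ above $2$.

\textbf{Step 1}. We find $j\geq 1$, a finite extension $L/F_v$, and a parameter $b\in L$ of odd normalized valuation $v_L(b)$, such that
\begin{equation}\label{eq:eta}
\frac{c_j}{1-b}=4\eta,
\end{equation}
where $\eta$ is a unit whose residue has trace $1$ to $\FF_2$.

For fixed $r$, the $r$-th powers span any large enough finite field $k$ of characteristic $2$ additively, because their span is a subfield with at least $(|k|-1)/r$ elements. In such a field, any nonzero element can be multiplied by an $r$-th power so as to have trace $1$.

Suppose first that $d\geq 5$ is odd, and let $j$ be the normalized valuation of $C/4$ in $F_v$. Then $j\geq 1$. By the previous paragraph, some unramified extension $L_0$ of $F_v$ has a uniformizer $\pi$ for which the residue of $C/(4\pi^j)$ has trace $1$. Let $b^{d-1}=\pi^{-1}$ and $L=L_0(b)$. Then $L/L_0$ is totally ramified and $v_L(b)=-1$. By \eqref{eq:z} and induction, for $1\leq i\leq j$ the element $z_i$ is $C\pi^{-i}$ times a principal unit, and in particular it has positive valuation. Since $c_j/(1-b)=z_j/(1-b^{-1})$, we obtain \eqref{eq:eta}.

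Suppose next that $d$ is even. Write the ramification index of $F_v/\QQ_2$ as $2^te$ with $e$ odd, and choose $j$ with $2^{t+1}\mid d^j/2$. Let $L/F_v$ have ramification index $ed^j/2$ over $\QQ_2$ and a large residue field. We may choose $s\in L$ with $v_L(s)=e$ such that the residue of the unit $s^{d^j}/4$ has trace $1$. Put $b=ds$, so that $c_0=-s$ and $v_L(b)$ is odd. We have
\[ c_{i+1}=c_i^d\,(1+b/c_i)^{d-1},\qquad\text{and}\qquad v_L(s^{d^i})\leq v_L(2)<v_L(b)\ \text{ for } i<j. \]
By induction, $c_i$ is $s^{d^i}$ times a principal unit for $0\leq i\leq j$. Again \eqref{eq:eta} follows.

\textbf{Step 2}. Regard $c_j$ as a polynomial in the parameter, and let $P(x)=1-x-c_j(x)\in\QQ[x]$, so that $P(0)=1$. We claim that some root $b_0$ of $P$ is not a square in $F(b_0)$.

Suppose not. Each irreducible factor of $P$ over $F$, scaled to have constant term $1$, is $N_{F(b_0)/F}(1-x/b_0)$ for a root $b_0$. Since $1-y^2/b_0=(1-y/\sqrt{b_0})(1+y/\sqrt{b_0})$ over $F(b_0)$, we get $P(y^2)=H(y)H(-y)$ with $H\in F[y]$. Equivalently, $P=U^2-xV^2$ with $U,V\in F[x]$. For the parameter $b\in L$ of Step~1, both $P(b)$ and $1-b$ are therefore norms from $L(\sqrt b)$, and so is their quotient $1-4\eta$. By the symmetry of the Hilbert symbol, $b$ is a norm from $L(\sqrt{1-4\eta})$. But this is the splitting field of $x^2-x+\eta$, which is the unramified quadratic extension of $L$, while $v_L(b)$ is odd. The claim follows.

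\textbf{Step 3}. By the Chebotarev Density Theorem, $b_0$ is a nonresidue modulo infinitely many unramified degree one primes of $F(b_0)$. Let $\ell\nmid 2d$ lie below such a prime. Then $\ell$ splits completely in $F$, and hence in $K$. If $b\in\ZZ$ is congruent to $b_0$ at that prime, then $b$ is a nonresidue and $c_j\equiv 1-b\pmod\ell$. Since $1-b$ is a fixed point of $f$, for all $n\geq j$ we have $M_n\equiv 1/b$ and $z_n\equiv 1-1/b\not\equiv0\pmod \ell$. By \eqref{eq:z}, $z_n$ and $M_n$ are then units for $n<j$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nf}]
Enlarge $\Sigma_0$ to contain the primes that divide $6d(d-1)$ or ramify in $K$.

\textbf{Step 1: the polynomial}. Choose distinct primes $\ell,q,p_1,\ldots,p_{j-1}$ outside $\Sigma_0$, all split completely in $K$, such that $j$ and $\ell$ are as in Lemma~\ref{lem:ell} and the polynomial $M_k$ has a root modulo $p_k$ for each $k<j$. Fix primes $\fl\mid\ell$ and $\fq\mid q$ of $K$. By weak approximation, there is $w_0\in K$ with $N(w_0)>0$ such that
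\begin{itemize}
\item $w_0$ has valuation $-1$ at $\fl$ and $2$ at the other primes above $\ell$;
\item $w_0$ is a unit above $q$, and $w_0-1$ has valuation $0$ at $\fq$ and $1$ at the other primes above $q$;
\item for $k<j$, both $w_0$ and $w_0-1$ are units above $p_k$, and $N(w_0)$ is a nonresidue modulo $p_k$.
\end{itemize}
Choose a finite set of primes $\Sigma\supseteq\Sigma_0$ that omits $\ell,q,p_1,\ldots,p_{j-1}$ and contains every other prime below a zero or pole of $w_0$ or $w_0-1$. We take $\Sigma$ large enough that
\begin{itemize}
\item[($*$)] each nonsquare in the group generated by $-1$, $\ell$ and $\Sigma_0$ is a nonsquare in $\QQ_p$ for some $p\in\Sigma$.
\end{itemize}
Now let $b$ be a positive integer such that
\begin{itemize}
\item $b$ lies in the class modulo $\ell$ given by Lemma~\ref{lem:ell}, $b\equiv q\pmod{q^2}$, and $M_k\equiv0\pmod{p_k}$ for $k<j$;
\item at each prime $\fp$ of $K$ above $\Sigma$, both $v_\fp(z_1)$ and $v_\fp(w_0z_1)$ exceed $v_\fp(4)$, and $v_\fp(b)\geq v_\fp(w_0-1)$;
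\item $z_1>2$.
\end{itemize}
The second condition holds if $b$ is divisible by high powers of the primes in $\Sigma$. So all three hold throughout an infinite arithmetic progression.

By \eqref{eq:z}, each $z_n$ with $n\geq1$ is an integer multiple of $z_1$. Hence $M_n$ is an integer congruent to $1$ modulo $8$ and modulo each prime of $\Sigma$. Also, $M_n\equiv 1\pmod{q^2}$ for $n\geq 2$, and
\begin{equation}\label{eq:M}
z_n\equiv 0\quad\text{and}\quad M_n\equiv 1\pmod{M_k}\qquad\text{for } n>k\geq 1.
\end{equation}
Finally, for all $n\geq 2$ we have $z_n>2$ if $d$ is odd, and $z_n<0$ if $d$ is even. So the $M_n$ with $n\geq 2$ all have the same sign.

\textbf{Step 2: the base points}. Let either $\mu=1$ and $J=\emptyset$, or else
\[ \mu=(M_iM_{i+1})^3\quad\text{and}\quad J=\{i,i+1\}\qquad\text{for some } i\geq\max\{j,2\}. \]
In both cases $\mu$ is a positive integer. Let $u$ be either $1$ or a prime congruent to $1$ modulo $m=8\ell q^2\mu\prod_{p\in\Sigma}p$. Define
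\[ w=w_0\mu u^2,\qquad a=\frac{b}{w-1}, \]
and for $n\geq 1$ put
\[ y_n=1-\frac{c_n}{a}=1+(w-1)z_n=M_n+wz_n. \]
The integer $\mu u^2$ is prime to $\ell$ and to the primes of $\Sigma$, and it is $1$ modulo $q^2$. Our choices therefore give the following.
\begin{itemize}
\item[(i)] $v_\fq(a)=v_\fq(b)=1$, and $a$ is a unit at the other primes above $q$. Each $y_n$ is a unit above $q$.
\item[(ii)] $v_\fl(a)=1$, $v_\fl(b)=0$ and $v_\fl(y_n)=-1$. At the other primes above $\ell$, both $a$ and $y_n$ are units.
\item[(iii)] At each $\fp$ above $\Sigma$ we have $v_\fp(y_n-1)>v_\fp(4)$, so $y_n$ is a square in $K_\fp^\times$.
\end{itemize}
In particular, conditions (1) and (2) of Theorem~\ref{thm:crit} hold.

\textbf{Step 3: reciprocity}. Let $e=N(w_0\mu)>0$. We claim that for each $k\geq 1$ with $k\notin J$, some prime $p\mid M_k$ has $\leg ep=-1$.

If $k<j$, take $p=p_k$; indeed, $\mu\equiv 1\pmod{p_k}$ by \eqref{eq:M}. Now let $k\geq j$. Since $M_k\equiv1\pmod 8$, quadratic reciprocity for Jacobi symbols gives $\leg{2}{|M_k|}=1$, and $\leg{r}{|M_k|}=\leg{M_k}{r}$ for odd primes $r$. The positive rational number $N(w_0)$ is an odd power of $\ell$ times powers of primes in $\Sigma$. Hence
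\begin{equation}\label{eq:jac}
\leg{N(w_0)}{|M_k|}=\leg{M_k}{\ell}=-1\qquad\text{for all } k\geq j.
\end{equation}
For $k\notin J$ we also have $\leg{\mu}{|M_k|}=1$. Indeed, if $\mu\neq1$, then \eqref{eq:M} shows that $\mu\equiv1\pmod{M_k}$ when $k<i$, and that $M_k\equiv 1$ modulo each prime factor of $\mu$ when $k>i+1$. So $\leg{e}{|M_k|}=-1$, and the claim follows.

Equation \eqref{eq:jac} also shows that each $M_k$ with $k\geq j$ has odd valuation at some prime.

\textbf{Step 4: condition (3)}. Let $I$ be an index set, let $k=\min I$, and let $Y=\prod_{n\in I}y_n$. We show that $Y$ has odd valuation at some prime $\fp$ of $K$ not above $\Sigma\cup\{\ell\}$.

Suppose that $k\notin J$, and let $p$ be the prime from Step~3. It is not in $\Sigma\cup\{\ell\}$ and does not divide $\mu$. Moreover $p\neq u$, because $e$ is a residue modulo every prime congruent to $1$ modulo $m$. So $w$ is a unit above $p$. By \eqref{eq:M}, we have $y_k\equiv w$ and $y_n\equiv 1\pmod p$ for $n>k$. Thus $N(Y)\equiv N(w)=eu^{2[K:\QQ]}$ is a nonresidue modulo $p$, and $N(Y)$ is not a square. On the other hand, by (iii) it is a local square at every prime of $\Sigma$. By ($*$), it follows that
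\begin{equation}\label{eq:odd}
N(Y)\text{ has odd valuation at a prime outside }\Sigma\cup\{\ell\}.
\end{equation}
Some $\fp$ above that prime is as required.

Suppose instead that $k\in J$. Let $p$ be a prime with $v_p(M_k)$ odd, and let $\fp\mid p$. Then $p\notin\Sigma\cup\{\ell\}$, so $\fp$ is unramified and $v_\fp(w)=3v_p(M_k)$. Hence $v_\fp(y_k)=v_\fp(M_k+wz_k)=v_p(M_k)$, while $y_n\equiv1\pmod\fp$ for $n>k$. So $v_\fp(Y)$ is odd.

In either case, $w$ and all the $y_n$ are integral at $\fp$, so $(w-1)z_n\equiv-1\pmod\fp$ for some $n$. Then $w-1$ and $z_n$ are units at $\fp$, and hence so are $b$ and $a$. Since $c_n-a=-ay_n$, condition~(3) of Theorem~\ref{thm:crit} holds. Therefore $(f,a)$ is full over $K$, for every choice of $\mu$ and $u$.

\textbf{Step 5: part (2)}. Take $\mu=1$. By Dirichlet's theorem there are infinitely many choices of $u$, and for $u=1$ we have $a\in\cO_K$ by the choice of $b$. Note that $D_n(a)=-a^{d-1}y_n$. By \eqref{eq:disc}, it suffices to prove (a) for the products
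\[ \prod_{n\in I}D_n(a)=\pm a^{(d-1)|I|}\,Y. \]
If $(d-1)|I|$ is even, use \eqref{eq:odd}. If it is odd, then the norm has odd valuation at $q$, by (i). Statement (b) holds with $p=q$ if $d$ is even, by (i), and with $p=\ell$ if $d$ is odd, by (ii).

\textbf{Step 6: part (1)}. Suppose that the set in part~(1) is thin. Since $w=1+b/a$, all the elements $w_0\mu u^2$ then lie in a thin set $Z$. We may take $Z$ to be the union of a finite set and finitely many sets $\pi_\nu(C_\nu(K))$, where $C_\nu$ is a geometrically irreducible curve and $\pi_\nu$ is a map to the $w$-line of degree at least $2$.

The elements $\delta=w_0(M_iM_{i+1})^3$ lie in distinct square classes of $K$, because the $M_k$ with $k\geq j$ are pairwise coprime and each has odd valuation at an unramified prime. Fix $i$ so that the double cover $u\mapsto\delta u^2$ is not birationally isomorphic to any $\pi_\nu$. Then it does not factor through any $\pi_\nu$, so no pullback of a $\pi_\nu$ to the $u$-line has a rational section. Hence $\{u\in K:\delta u^2\in Z\}$ is thin.

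A thin subset of $K$ meets $\QQ$ in a thin subset of $\QQ$, and the latter contains only $O(B^{1/2}\log B)$ positive integers up to $B$; see \cite[Proposition 3.2.1 and Theorem 3.4.4]{Serre}. But our set contains all primes congruent to $1$ modulo $m$, and there are $\gg B/\log B$ of these up to $B$. This is a contradiction.
\end{proof}

\section{Proof of Odoni's conjecture for infinite extensions}\label{sec:inf}

Call an algebraic extension $E$ of $\QQ$ \emph{admissible} if there are a number field $K\subseteq E$, a Galois extension $\Omega/K$ containing $E$, and a finite set $\Sigma_0$ of rational primes, such that
\begin{itemize}
\item[(A)] for each $x\in K^\times\cap E^{\times2}$, the norm $N_{K/\QQ}(x)$ has even valuation at all primes outside $\Sigma_0$;
\item[(B)] if $p\notin\Sigma_0$ splits completely in $K$, then no $x\in K^\times\cap\Omega^{\times2}$ has odd valuation at exactly one prime above $p$.
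\end{itemize}
When $\Omega=E$, condition (A) implies (B).

\begin{theorem}\label{thm:adm}
If $E$ is admissible, then so is every finite extension of $E$, and the conclusion of Theorem~\ref{thm:main} holds for $E$.
\end{theorem}

\begin{proof}
Let $E'/E$ be finite, and let $\Omega'$ be a finite extension of $\Omega$ that contains $E'$ and is Galois over $K$. Only finitely many square classes become trivial in a finite extension. So the groups in (A) and (B) grow by a finite index, and both conditions hold again once $\Sigma_0$ is enlarged to make a set of coset representatives units outside it.

Now let $(f,a)$ be given by Theorem~\ref{thm:nf}(2), and let $n\geq1$. Let $U\subseteq G$ be the images in $\Gal(K_n/K)=W_n$ of the absolute Galois groups of $\Omega$ and $E$. Then $U$ is normal in $W_n$. By (b) and (B), $\Delta_1(a)$ is not a square in $\Omega$. So $U$ induces on the first level a normal subgroup of $S_d$ not contained in $A_d$, which must be $S_d$. By Lemma~\ref{lem:group}(4), $G$ contains the commutator subgroup of $W_n$. By (a) and (A), no nonempty product of distinct $\Delta_i(a)$ with $i\geq1$ is a square in $E$. So $G$ surjects onto $W_n^{\mathrm{ab}}$, by Lemma~\ref{lem:group}(1). Therefore $G=W_n$.
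\end{proof}

The next two lemmas supply conditions (A) and (B), respectively. The first uses the Kummer-theoretic argument of \cite{Stoll}. The second is inspired by the use of wreath products in \cite{Haran,BFW}.

\begin{lemma}\label{lem:A}
Let $F\subseteq E\subseteq\Omega$, where $F$ is a number field and $\Omega/F$ is Galois. If $\Gal(\Omega/F)$ has no quotient isomorphic to $[S_2]^\infty$, then \emph{(A)} holds for some number field $K$ with $F\subseteq K\subseteq E$ and some $\Sigma_0$.
\end{lemma}

\begin{proof}
Suppose not. Then for every such $K$, the group $N_{K/F}(K^\times\cap E^{\times2})$ has infinite image in $F^\times/F^{\times2}$. We construct a tower of quadratic extensions $F=F_0\subset F_1\subset\cdots$ in $E$ such that the Galois closure $L_n\subseteq\Omega$ of $F_n/F$ has group $[S_2]^n$. Here the group acts on the binary tree whose $i$-th level consists of the $F$-embeddings of $F_i$ in $\Omega$.

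Suppose that $F_n$ has been constructed. Only finitely many square classes of $F$ become trivial in $L_n$, so there is $x\in F_n^\times\cap E^{\times2}$ whose norm to $F$ is not a square in $L_n$. Let $R$ be the family of sets $Y$ of $F$-embeddings of $F_n$ for which $\prod_{\sigma\in Y}\sigma(x)$ is a square in $L_n$. It does not contain the set of all embeddings. By Lemma~\ref{lem:group}(3) with $d=2$, it contains only the empty set. So for $F_{n+1}=F_n(\sqrt x)$ we have $[L_{n+1}:L_n]=2^{2^n}$, as needed. The union of the $L_n$ has Galois group $[S_2]^\infty$ over $F$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:B}
Let $E$ be an algebraic extension of a number field $F$, with Galois closure $\Omega$. If a Sylow $2$-subgroup $P$ of $\Gal(\Omega/F)$ is solvable-by-finitely generated, then \emph{(B)} holds for some number field $K$ with $F\subseteq K\subseteq E$ and some $\Sigma_0$.
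\end{lemma}

\begin{proof}
\textbf{Step 1}. Let $H_0$ be a closed solvable normal subgroup of $P$ with $P/H_0$ finitely generated. Let $H_0\supsetneq\cdots\supsetneq H_r=1$ be its closed derived series. If $r=0$, let $K=F$ and let $\iota$ be the inclusion. Otherwise, since the conjugates of $E$ generate $\Omega$, we can choose a finite extension $K$ of $F$ in $E$ and an $F$-embedding $\iota:K\to\Omega$ that is moved by $H_{r-1}$.

For $i<r$, the orbit $H_{i+1}\iota$ is strictly smaller than $H_i\iota$. Otherwise $H_i$ would be generated by the stabilizer of $\iota$ in $H_i$ together with $H_{i+1}$. Since $H_{i+1}$ lies in the Frattini subgroup of the pro-$2$ group $H_i$, this would force $H_i$ to fix $\iota$. So we may choose $g_i\in H_i$ carrying $H_{i+1}\iota$ to a different $H_{i+1}$-orbit. Then, with
\[ \lambda=(1+g_0)(1+g_1)\cdots(1+g_{r-1}), \]
the formal sum $\lambda\iota$ consists of $2^r$ distinct embeddings of $K$, one of which is $\iota$.

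\textbf{Step 2}. Let $L$ be the Galois closure of $K/F$, and let $U=\Gal(\Omega/L)$. If a character $\chi$ of $U$ is trivial on $U\cap H_{i+1}$, then the character
\[ (1+g_i)\chi:\ h\longmapsto\chi(h^{-1}g_i^{-1}hg_i) \]
is trivial on $U\cap H_i$. Hence $\lambda\chi$ is trivial on $U\cap H_0$ for every $\chi$. A character of $U$ is determined by its restriction to the Sylow subgroup $U\cap P$. The group $(U\cap P)/(U\cap H_0)$ is open in $P/H_0$, and so it is finitely generated. Thus there are only finitely many characters $\lambda\chi$. By Kummer theory, the elements
\[ x^\lambda:=\prod_{\sigma\text{ in }\lambda\iota}\sigma(x),\qquad x\in K^\times\cap\Omega^{\times2}, \]
lie in finitely many square classes of $L$.

\textbf{Step 3}. Suppose that $p$ splits completely in $K$, and hence in $L$, and that such an $x$ has odd valuation at exactly one prime $\fp$ above $p$. Let $\fP$ be a prime of $L$ with $\iota^{-1}(\fP)=\fp$. Since $p$ splits completely, distinct embeddings pull $\fP$ back to distinct primes of $K$. So $v_\fP(x^\lambda)$ is odd. By Step~2, this can happen for only finitely many $p$.
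\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:adm}, we need only show that $E$ is admissible.

\textbf{Case (1)}. Lemma~\ref{lem:A} gives (A), and (B) follows because $E=\Omega$.

\textbf{Case (2)}. Write $E=\Omega(\theta)$. Let $F'$ be generated over $F$ by the coefficients of the minimal polynomial of $\theta$ over $\Omega$, and let $K=F'(\theta)$. Then $[K:F']=[E:\Omega]$ is even, $E/K$ is Galois, and restriction identifies $\Gal(E/K)$ with $\Gal(\Omega/F')$. So each $x\in K^\times\cap E^{\times2}$ is an element of $F'$ times a square in $K$, and its norm to $F'$ is a square. Thus (A) holds, and so does (B), with $E$ as the Galois extension of $K$.

\textbf{Case (3)}. The hypothesis on Sylow subgroups passes to quotients and to open subgroups. We may therefore assume that $\Omega$ is the Galois closure of $E/F$. Lemma~\ref{lem:B} gives a number field $F'$ between $F$ and $E$ that satisfies (B).

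The group $[S_2]^\infty$ is not finitely generated, by Lemma~\ref{lem:group}(1). Nor does it have a nontrivial abelian normal subgroup. Indeed, suppose that an element $g$ of a normal subgroup moves a vertex $\beta$, and let $h_1,h_2$ be noncommuting automorphisms supported on the subtree at $\beta$. The elements $h_igh_i^{-1}g^{-1}$ lie in the normal subgroup and act as $h_i$ on that subtree, so they do not commute. Hence $[S_2]^\infty$ is not solvable-by-finitely generated, and it is not a quotient of $\Gal(\Omega/F')$.

Lemma~\ref{lem:A} now gives a number field $K$ between $F'$ and $E$ that satisfies (A). It also satisfies (B), because the norm to $F'$ of an element violating (B) for $K$ at a prime $p$ would violate (B) for $F'$ at $p$.

\textbf{Case (4)}. Take $K=F$. The group $F^\times\cap\Omega^{\times2}$ is finite modulo squares, so (A) and (B) hold for $\Sigma_0$ large enough.
\end{proof}

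\begin{proof}[Proof of Corollary~\ref{cor}]
The field $\QQ^{\mathrm{tr}}(\sqrt{-1})$ falls under Theorem~\ref{thm:main}(2). For the three listed extensions, we check that a Sylow $2$-subgroup $P$ of the Galois group satisfies the hypothesis of Theorem~\ref{thm:main}(3).

For the first, $P$ is solvable. For the second, $P$ embeds in a product of $2$-subgroups of $S_m$, so it is again solvable. For the third, the image of $P$ in $\GL_m(\QQ_2)$ is a compact $2$-adic Lie group, and so it is finitely generated. For odd $\ell$, the image of $P$ in $\GL_m(\QQ_\ell)$ is both pro-$2$ and virtually pro-$\ell$, and hence is a finite $2$-group. Representations of finite $2$-groups over $\overline{\QQ}_\ell$ are monomial, so this image is an extension of a $2$-subgroup of $S_m$ by an abelian normal subgroup. Its derived length is therefore bounded in terms of $m$. Thus the kernel of $P\to\GL_m(\QQ_2)$ is solvable.
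\end{proof}

\begin{thebibliography}{BGJT23}

\bibitem[AHM05]{AHM} W.~Aitken, F.~Hajir, and C.~Maire, \emph{Finitely ramified iterated extensions}, Int. Math. Res. Not. (2005), no.~14, 855--880.

\bibitem[BFW16]{BFW} L.~Bary-Soroker, A.~Fehm, and G.~Wiese, \emph{Hilbertian fields and Galois representations}, J. Reine Angew. Math. \textbf{712} (2016), 123--139.

\bibitem[BGJT23]{BGJT} R.~L. Benedetto, D.~Ghioca, J.~Juul, and T.~J. Tucker, \emph{Specializations of iterated Galois groups of PCF rational functions}, arXiv:2309.00840.

\bibitem[BJ19]{BJ} R.~L. Benedetto and J.~Juul, \emph{Odoni's conjecture for number fields}, Bull. Lond. Math. Soc. \textbf{51} (2019), 237--250; arXiv:1803.01987.

\bibitem[DK22]{DK} P.~Dittmann and B.~Kadets, \emph{Odoni's conjecture on arboreal Galois representations is false}, Proc. Amer. Math. Soc. \textbf{150} (2022), 3335--3343.

\bibitem[FJ08]{FJ} M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

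\bibitem[Got26]{Gotshall} D.~Gotshall, \emph{Hilbertian fields and profinite iterated monodromy groups over transcendental elements with specializations of infinite index}, arXiv:2610.40017.

\bibitem[Har99]{Haran} D.~Haran, \emph{Hilbertian fields under separable algebraic extensions}, Invent. Math. \textbf{137} (1999), 113--126.

\bibitem[Kad20]{Kadets} B.~Kadets, \emph{Large arboreal Galois representations}, J. Number Theory \textbf{210} (2020), 416--430.

\bibitem[Loo19]{Looper} N.~Looper, \emph{Dynamical Galois groups of trinomials and Odoni's conjecture}, Bull. Lond. Math. Soc. \textbf{51} (2019), 278--292.

\bibitem[Odo85]{Odoni} R.~W.~K. Odoni, \emph{The Galois theory of iterates and composites of polynomials}, Proc. London Math. Soc. (3) \textbf{51} (1985), 385--414.

\bibitem[Ser08]{Serre} J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem[Spe18]{Specter} J.~Specter, \emph{Polynomials with surjective arboreal Galois representations exist in every degree}, arXiv:1803.00434.

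\bibitem[Sto92]{Stoll} M.~Stoll, \emph{Galois groups over $\mathbf{Q}$ of some iterated polynomials}, Arch. Math. (Basel) \textbf{59} (1992), 239--244.

\bibitem[Sto26]{Stoll2} M.~Stoll, \emph{When do all iterates of $x^2+a$ have maximal Galois group?}, arXiv:2611.14014.

\end{thebibliography}

\end{document}
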